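\documentclass[12pt]{amsart}
\usepackage[left=1.1in,top=1.3in,right=1.1in,bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cu}{cu}

\begin{document}

\title{Surgery equivalence of colored knots via characteristic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{$p$-colored knot} is a knot in $S^{3}$ whose group is equipped with a surjection onto the dihedral group of order $2p$. R.~Litherland and S.~Wallace proved that these fall into at most $2p$ classes under $\pm1$-framed surgery on unknots in the kernel of the coloring, and A.~Kricker and D.~Moskovich proved that the exact number is $p$. We give a short proof of the exact count for every odd $p$. Off a Seifert surface, the coloring is the linking number with one curve on that surface. After this curve is unknotted, the remaining bands of the surface lie in a solid torus, where linking numbers determine them up to crossing changes.
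\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

Any two knots in $S^{3}$ are homotopic, and a generic homotopy is a sequence of isotopies and crossing changes. Each crossing change is a $\pm1$-framed surgery on a small unknot, so all knots are related by such surgeries. In this paper we will run the same argument for arcs in a solid torus, and use it to classify colored knots.

For a knot $K$ with a \textit{coloring} $\rho$, that is, a surjection from the knot group onto the dihedral group $D_{2p}$, one allows only those surgeries whose unknots lie in the kernel of $\rho$. The resulting relation is called \textit{surgery equivalence}.

In \cite{Mos}, D.~Moskovich used his \textit{colored untying invariant} to exhibit $p$ different classes, and showed that there are no others when $p=3$ or $5$. R.~Litherland and S.~Wallace \cite{LW} found the first general upper bound, $2p$, by means of relative bordism over $D_{2p}$ and Kirby's theorem. A.~Kricker and Moskovich \cite{KM} then lowered the bound to $p$. They realize operations on a Seifert matrix and a coloring vector by band slides and surgeries, and so reduce every colored knot to one of $p$ pretzel knots. Moskovich \cite{Mos2} extended this to other metabelian groups using $S$-equivalence and claspers. We will give a simpler proof of the sharp statement, which contains the main theorem of \cite{LW}.

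\begin{thm}[Main Theorem]\label{thm:Main}
Let $p\geq3$ be odd. The number of surgery equivalence classes of $p$-colored knots is exactly $p$. For any $p$-coloring $\rho$ of the left-handed $(p,2)$-torus knot $K_{p}$, each class contains exactly one of
$$(K_{p},\rho),\quad (K_{p},\rho)\#(K_{p},\rho),\quad\ldots,\quad \#_{i=1}^{p}(K_{p},\rho).$$
\end{thm}

The upper bound takes three steps. Step 1 is to find a simple closed curve $c$ on a Seifert surface $F$ such that the coloring of $S^{3}-F$ is given by linking with $c$. Step 2 is to show that the linking numbers of $c$ with the curves on $F$ determine the surgery class; this is the argument in the solid torus. Step 3 is to adjust these linking numbers by surgery. All that survives is the self-linking of $c$, which is a multiple of $p$, taken modulo $p^{2}$.

The closest earlier argument is that of \cite[Section 4]{KM}. Twisting in the complement of a Seifert surface, and exploiting the freedom of trivially colored bands, are ideas from there and from \cite{Mos}. The curve $c$ is a \textit{characteristic knot} in the sense of S.~Cappell and J.~Shaneson \cite{CS}. Its self-linking modulo $p^{2}$ also appears in the work of A.~Kjuchukova and K.~Orr \cite{KO}, as the obstruction to extending a coloring over a surface in $B^{4}$. The simplification here comes from comparing two arbitrary embeddings of the pair $(F,c)$ directly, much as S.~Naik and T.~Stanford \cite{NS} compare two surfaces with the same Seifert matrix. There is then no genus to reduce, no matrix to bring to a normal form, and no sequence of band slides to find. Nor do we need $S$-equivalence, claspers, Kirby's theorem, or the computation of any bordism group.

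Section \ref{sec:ColoredKnots} contains the definitions and Step 1. In Section \ref{sec:Invariant} we prove the known lower bound, to keep the paper self-contained. Steps 2 and 3, and then the Main Theorem, are proved in Section \ref{sec:Equivalence}.

\section{Colored knots}\label{sec:ColoredKnots}

We will begin by fixing conventions, and then describe a coloring by a single curve.

\subsection{Definitions}

Fix an odd integer $p\geq3$ and let $D_{2p}=\langle s,t\mid s^{p}=t^{2}=tsts=1\rangle$. The powers of $s$ are \textit{rotations} and the other elements are \textit{reflections}. As $p$ is odd, any two reflections are conjugate by a rotation. Knots and Seifert surfaces are smooth, connected and oriented, and homology has integer coefficients unless others are shown.

\begin{definition}
A \textit{$p$-colored knot} $(K,\rho)$ is a knot $K\subset S^{3}$ with a surjective homomorphism $\rho:\pi_{1}(S^{3}-K)\to D_{2p}$, considered up to ambient isotopy and conjugation in $D_{2p}$.
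\end{definition}

The knot group has only one surjection onto $\Z_{2}=D_{2p}/\langle s\rangle$. Hence $\rho(\gamma)$ is a rotation exactly when $\lk(\gamma,K)$ is even. To form a \textit{connected sum} of colored knots, conjugate the two colorings so that they agree on the meridians where the sum is taken, and apply van Kampen's theorem. Our arguments hold whichever choices are made here.

Let $U\subset S^{3}-K$ be a circle which is unknotted in $S^{3}$. Surgery on $U$ with framing $\mp1$ gives back $S^{3}$, and its effect is to put a full twist, of sign $\pm$, in everything that passes through a disk bounded by $U$. We call this a \textit{twist along $U$}. For disjoint closed curves $x,y$ in $S^{3}-U$, it changes the linking number by the rule
\begin{equation}\label{eq:Twist}
\lk(x,y)\longmapsto\lk(x,y)\pm\lk(x,U)\lk(y,U)
\end{equation}
(see \cite[Chapter 9H]{Rol}). If $U\in\ker\rho$, then the homomorphism $\pi_{1}(S^{3}-K-U)\to D_{2p}$ given by $\rho$ kills both the meridian and the longitude of $U$, so it induces a coloring of the new knot.

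\begin{definition}
\textit{Surgery equivalence} is the equivalence relation on $p$-colored knots generated by twists along unknots in the kernel of the coloring.
\end{definition}

Note that such a twist is undone by the opposite twist, which is of the same kind.

\subsection{Characteristic curves}

Let $F$ be a Seifert surface for $K$, and place the basepoint off $F$. For a curve $x$ on $F$, write $x^{+}$ and $x^{-}$ for its two normal push-offs.

\begin{definition}
An oriented nonseparating simple closed curve $c$ in the interior of $F$ is \textit{characteristic} for $(K,\rho)$ if, after conjugating $\rho$ if necessary,
\begin{equation}\label{eq:Char}
\rho(\gamma)=s^{\lk(\gamma,c)}\quad\text{for every loop $\gamma$ in $S^{3}-F$.}
\end{equation}
\end{definition}

The following lemma is essentially due to Cappell and Shaneson \cite{CS}.

\begin{lem}\label{lem:Char}
Let $F$ be any Seifert surface for a $p$-colored knot $(K,\rho)$.
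\begin{enumerate}
\item[(a)] There is a characteristic curve $c$ on $F$.
\item[(b)] The pair $(F,c)$ determines $\rho$ up to conjugation.
\item[(c)] For every closed curve $x$ on $F$ we have $\lk(x^{+},c)+\lk(x^{-},c)\equiv0\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The knot group is generated by the loops in $S^{3}-F$, which map to rotations, and one loop $\mu$ crossing $F$ once, which maps to a reflection. The image of $\pi_{1}(S^{3}-F)$ is therefore a normal subgroup of $D_{2p}$ of index at most two, so it is all of $\langle s\rangle$.

By Alexander duality the linking pairing $H_{1}(S^{3}-F)\times H_{1}(F)\to\Z$ is perfect. So there is a nonzero $z\in H_{1}(F)$ with $\rho(\gamma)=s^{\lk(\gamma,z)}$ for all $\gamma$ in $S^{3}-F$. Choose a basis $e_{1},\ldots,e_{2g}$ of $H_{1}(F)$ with $z=de_{1}$. Surjectivity gives $\gcd(d,p)=1$, so the class $de_{1}+pe_{2}$ is primitive, and it is congruent to $z$ modulo $p$. On a closed oriented surface, and hence on one with a single boundary circle, every primitive class is represented by a simple closed curve \cite[Proposition 6.2]{FM}. Take this curve for $c$. It is nonseparating because its class is nonzero.

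(b) Conjugation by a rotation preserves \eqref{eq:Char}, and we may use it to arrange $\rho(\mu)=t$. Then $\rho$ is known on a set of generators.

(c) As based loops, $x^{+}$ and $x^{-}$ are conjugate by a loop crossing $F$ once. This loop maps to a reflection, so $\rho(x^{+})=\rho(x^{-})^{-1}$.
\end{proof}

\section{A surgery equivalence invariant}\label{sec:Invariant}

We will now show that the knots listed in Theorem \ref{thm:Main} lie in different classes. The invariant is the one from \cite{Mos}, and treating it by cobordisms follows \cite{CGO} and \cite{LW}.

\subsection{The colored untying invariant}

For a closed oriented $3$-manifold $X$ and a class $a\in H^{1}(X;\Zp)$, put
$$q(X,a)=\langle a\cup\beta a,[X]\rangle\in\Zp,$$
where $\beta:H^{1}(X;\Zp)\to H^{2}(X;\Z)$ is the Bockstein homomorphism. Clearly $q(X,-a)=q(X,a)$. Call $(X,a)$ and $(X',a')$ \textit{cobordant} if $a$ and $a'$ are the restrictions of one class on a compact oriented cobordism $W$ from $X$ to $X'$. In that case $q(X,a)=q(X',a')$ by naturality, since $[X]=[X']$ in $H_{3}(W)$.

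Now let $X$ be the double cover of $S^{3}$ branched over a colored knot $(K,\rho)$. The group of the unbranched double cover is $\rho^{-1}\langle s\rangle$. The coloring maps it onto $\langle s\rangle=\Zp$ and kills the squares of meridians, so we obtain a surjection $a\in\Hom(\pi_{1}X,\Zp)=H^{1}(X;\Zp)$. Conjugating $\rho$, or changing the lift of the basepoint, changes $a$ at most by a sign.

\begin{definition}
The \textit{colored untying invariant} is $\cu(K,\rho)=q(X,a)$.
\end{definition}

\begin{prop}\label{prop:cu}
The invariant $\cu$ is constant on surgery equivalence classes and additive under connected sum.
\end{prop}

\begin{proof}
Let $(X',a')$ belong to the result of a twist along $U\in\ker\rho$. Since $\lk(U,K)$ is even, $U$ lifts to two circles in $X$, and $X'$ is obtained by integral surgery on them. Let $W$ be $X\times[0,1]$ with the two corresponding $2$-handles attached. The class $a$ vanishes on both circles, so it extends over $W$. On $X'$ the extension agrees with $a'$ outside the two surgery solid tori. Every loop in $X'$ can be pushed off these, so it equals $a'$. Thus $(X,a)$ and $(X',a')$ are cobordant.

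For a connected sum we have $X=X_{1}\#X_{2}$ and $a=(\pm a_{1},\pm a_{2})$. Attaching a $1$-handle to $(X_{1}\sqcup X_{2})\times[0,1]$ shows that $(X,a)$ is cobordant to $(X_{1},\pm a_{1})\sqcup(X_{2},\pm a_{2})$.
\end{proof}

\subsection{Example}

\begin{ex}[The $(p,2)$-torus knots]\label{ex:Torus}
The standard diagram of $K_{p}$ has Wirtinger generators $m_{i}$, $i\in\Zp$, with $m_{i+1}$ conjugate to $m_{i-1}$ by $m_{i}$. So $m_{i}\mapsto ts^{i}$ is a $p$-coloring. We claim that $\cu(K_{p},\rho)$ is a unit of $\Zp$ for every $p$-coloring $\rho$.

The double branched cover $X$ is a lens space with $H_{1}(X)\cong\Zp$ \cite[Chapter 10C]{Rol}. Since $H^{1}(X;\Z)=0$, the map $\beta$ is injective, and so $\beta a$ has order $p$. Its Poincar\'e dual $y$ therefore generates $H_{1}(X)$. Then $\cu(K_{p},\rho)=a(y)$ is a unit because $a$ is onto.
\end{ex}

\section{Proof of equivalence}\label{sec:Equivalence}

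We will now turn to the upper bound, working with surfaces in place of knots.

\subsection{Colored surfaces}

Fix $g\geq1$, and let $\Sigma$ be the oriented surface of genus $g$ with one boundary circle, built from a disk and $2g$ bands. The disk and the first band form an annulus $A$. Let $c$ be its oriented core, and call the other bands $B_{1},\ldots,B_{2g-1}$.

\begin{definition}
An embedding $f:\Sigma\to S^{3}$ is a \textit{colored surface} if $f(c)\subset f(\Sigma)$ is characteristic for some $p$-coloring of the knot $f(\partial\Sigma)$. Its \textit{linking homomorphism} is
$$\ell_{f}:H_{1}(\Sigma)\to\Z,\qquad \ell_{f}(x)=\lk\bigl(f(x)^{+},f(c)\bigr).$$
\end{definition}

By Lemma \ref{lem:Char}(b), $f$ determines a $p$-colored knot, which we denote by $\partial f$. With a suitable fixed sign convention for the intersection form of $\Sigma$, we have $\lk(f(x)^{+},f(c))-\lk(f(x)^{-},f(c))=x\cdot c$. Adding this to Lemma \ref{lem:Char}(c) gives $2\ell_{f}(x)\equiv x\cdot c\pmod p$. Since $p$ is odd, any two colored surfaces $f$ and $f'$ satisfy
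\begin{equation}\label{eq:Modp}
\ell_{f}\equiv\ell_{f'}\pmod p\qquad\text{and}\qquad\ell_{f}(c)\equiv0\pmod p.
\end{equation}

Call an unknot $U$ \textit{admissible} for $f$ if it misses $f(\Sigma)$ and $p$ divides $\lk(f(c),U)$. By \eqref{eq:Char}, such an unknot lies in the kernel of the coloring. Its \textit{class} is the homomorphism $u:H_{1}(\Sigma)\to\Z$ given by $u(x)=\lk(f(x),U)$.

\begin{lem}\label{lem:Twist}
Let $f$ be a colored surface.
\begin{enumerate}
\item[(a)] A twist of sign $\pm$ along an admissible unknot of class $u$ carries $f$ to a colored surface $f'$ with $\ell_{f'}=\ell_{f}\pm u(c)\,u$. The colored knots $\partial f$ and $\partial f'$ are surgery equivalent.
\item[(b)] Every homomorphism $u:H_{1}(\Sigma)\to\Z$ with $p\mid u(c)$ is the class of an admissible unknot.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a loop $\gamma$ missing the surface and $U$. The twist preserves its color, and by \eqref{eq:Twist} it preserves $\lk(\gamma,f(c))$ modulo $p$. Such loops generate the fundamental group of the complement of the new surface, so \eqref{eq:Char} holds for the induced coloring. The formula for $\ell_{f'}$ is \eqref{eq:Twist} again.

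(b) By Alexander duality some knot $U$ in $S^{3}-f(\Sigma)$ has the required linking numbers. Draw $f(\Sigma)$ as a disk with thin bands, in one diagram with $U$. Changing crossings of $U$ with itself makes $U$ an unknot and does not affect these linking numbers.
\end{proof}

Write $f\sim f'$ if the two colored surfaces are related by isotopies and twists along admissible unknots. Then $f\sim f'$ implies that $\partial f$ and $\partial f'$ are surgery equivalent.

\subsection{Equivalence of colored surfaces}

We will use two familiar local moves on a surface with thin bands. A twist along a small circle around one band adds a full twist, of either sign, to that band. A twist along a small \textit{crossing circle} around two strands of band changes a crossing between their cores, and also twists the two strands. The crossing circle may be chosen so that the two oriented cores pass through it in opposite directions.

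\begin{prop}\label{prop:SolidTorus}
If $f$ and $f'$ are colored surfaces with $\ell_{f}=\ell_{f'}$, then $f\sim f'$.
\end{prop}

\begin{proof}
We will only twist along unknots that miss the surface and have linking number zero with the image of $c$. These are admissible, and by Lemma \ref{lem:Twist}(a) they leave the linking homomorphism unchanged. We keep the names $f$ and $f'$ for the modified surfaces.

\textit{The annulus.} Unknot $f(c)$ by changing crossings of the first band with itself, using crossing circles through which the two strands pass in opposite directions. Do the same for $f'$. Now $f|_{A}$ and $f'|_{A}$ are embedded annuli with unknotted cores and the same framing $\ell_{f}(c)=\ell_{f'}(c)$. After an isotopy we may thus assume that $f=f'$ on a neighborhood of $A$.

Thicken $f(A)$ in the normal direction to a solid torus $N$, so thin that it meets each of the two surfaces only in $f(A)$. Let $V$ be the closure of $S^{3}-N$. It contains the bands $f(B_{i})$ and $f'(B_{i})$. Since $f(c)$ is unknotted, $V$ is a solid torus, and linking number with $f(c)$ is an isomorphism $\pi_{1}(V)\to\Z$.

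\textit{The other bands.} Let $\alpha_{i}$ be the core arc of $B_{i}$, and close it up by an arc in $A$ to a curve $x_{i}$. The push-offs $f(x_{i})^{+}$ and $f'(x_{i})^{+}$ coincide over $A$. So the loop in $V$ that runs along $f(\alpha_{i})$ and returns along $f'(\alpha_{i})$ has linking number
$$\ell_{f}(x_{i})-\ell_{f'}(x_{i})=0$$
with $f(c)$. Hence $f(\alpha_{i})$ and $f'(\alpha_{i})$ are homotopic in $V$ relative to their endpoints.

By general position, the arcs $f(\alpha_{i})$ can therefore be carried to the arcs $f'(\alpha_{i})$ by isotopies of $V$ fixed near $\partial V$ and finitely many crossing changes. Carry the bands along with their cores, and make each crossing change by a twist along a crossing circle. Each such twist takes place in a small ball in $V$, so it fixes $N$ and its circle does not link $f(c)$.

Now $f|_{B_{i}}$ and $f'|_{B_{i}}$ have the same core and agree near their ends, so up to isotopy they differ by some number of full twists. Remove these by twisting along small circles around $f(B_{i})$, which again lie in balls in $V$. Then $f$ is isotopic to $f'$.
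\end{proof}

\begin{prop}\label{prop:Residue}
If $f$ and $f'$ are colored surfaces with $\ell_{f}(c)\equiv\ell_{f'}(c)\pmod{p^{2}}$, then $f\sim f'$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Twist}, an admissible twist can add $\pm pu$ to the linking homomorphism, for any $u:H_{1}(\Sigma)\to\Z$ with $u(c)=p$. Since $c$ belongs to a basis of $H_{1}(\Sigma)$, we may fix a homomorphism $v$ with $v(c)=p$.

By \eqref{eq:Modp} we can write $\ell_{f'}-\ell_{f}=pw$, and by hypothesis $w(c)=mp$ for some integer $m$. Then $u=w-(m-1)v$ also has $u(c)=p$, and
$$\ell_{f'}=\ell_{f}+pu+(m-1)pv.$$
So $1+|m-1|$ admissible twists carry $f$ to a colored surface with linking homomorphism $\ell_{f'}$. Now apply Proposition \ref{prop:SolidTorus}.
\end{proof}

\subsection{Main result}

It remains to count the classes.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take any $p+1$ colored knots. By adding trivial handles, choose Seifert surfaces for them which all have the same genus $g\geq1$. By Lemma \ref{lem:Char}(a) each surface carries a characteristic curve. This curve is nonseparating, so by the classification of surfaces there is an orientation-preserving diffeomorphism from $\Sigma$ onto the surface taking $c$ to the oriented curve \cite[Section 1.3]{FM}. Our colored knots are thus $\partial f_{0},\ldots,\partial f_{p}$ for some colored surfaces $f_{i}:\Sigma\to S^{3}$.

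By \eqref{eq:Modp}, the $p+1$ integers $\ell_{f_{i}}(c)$ are multiples of $p$, so two of them are congruent modulo $p^{2}$. By Proposition \ref{prop:Residue}, two of the colored knots are surgery equivalent. Hence there are at most $p$ classes.

On the other hand, Proposition \ref{prop:cu} gives
$$\cu\bigl(\#_{i=1}^{k}(K_{p},\rho)\bigr)=k\cdot\cu(K_{p},\rho),$$
and by Example \ref{ex:Torus} these values are distinct for $k=1,\ldots,p$. So the $p$ connected sums lie in $p$ different classes, and these are all the classes.
\end{proof}

In particular we recover \cite[Corollary 4]{KM}: two $p$-colored knots are surgery equivalent if and only if their colored untying invariants agree.

\end{document}
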